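# The Supersymmetry Algebras of Lorentzian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-dimensional Lie superalgebras that can be formed from Killing vector fields and spinor fields on a Lorentzian manifold, with no restriction on the dimension or the spinor equation. They are exactly the Lie superalgebras that have a faithful unitary representation. Up to central charges, the ideal generated by the odd part is the semidirect product of a Heisenberg superalgebra with a superalgebra assembled from an explicit list. This extends the theorems of Haag–Łopuszański–Sohnius and Nahm to spacetimes without prescribed symmetry. It also shows that the known necessary condition for a simply connected Lie supergroup to have a faithful unitary representation is sufficient.

## Introduction

A supersymmetric spacetime has two kinds of infinitesimal symmetries, vector fields and spinor fields. Klinker [15] realised both on a graded manifold and built superalgebras from Killing vector fields and parallel spinors. His closing remarks point to two extensions, namely twistor spinors and spinor equations with a field strength. Such superalgebras have been constructed for supergravity [8], for twistor spinors [16] and for general spinor connections [2]. In eleven dimensions they are filtered deformations of subalgebras of the Poincaré superalgebra [9]. These results attach a superalgebra to a given geometry. They leave open which superalgebras can arise at all.

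Two classical theorems answer this question when the spacetime symmetry is prescribed. Haag, Łopuszański and Sohnius [11] treat Minkowski space, and Nahm [18] adds the anti-de Sitter and conformal cases. Plane waves and Gödel universes have superalgebras outside both lists.

We answer the question without a hypothesis on the even part. The only geometric input is that the square of a spinor is a causal vector, which gives a positivity property of the odd bracket. Theorem 5 says that this property is equivalent both to the existence of a realisation by spinor fields and to the existence of a faithful unitary representation. Theorem 7 describes all superalgebras that have it.

The closest earlier work is that of Neeb and Salmasian [20]. They introduced the cone of odd squares into the theory of unitary representations, derived necessary conditions for faithful representations, and applied them to simple and semisimple superalgebras. Salmasian [23] settled the nilpotent case. Azam and Neeb [1] classified the superalgebras with a faithful *finite-dimensional* unitary representation, and the compact, queer and Takiff algebras of our list appear there. Unitary highest weight modules of basic classical superalgebras are studied in [4, 13]. To our knowledge, neither the general structure nor the sufficiency of positivity was known.

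We use the structure theory of Lie algebras with invariant cones, due to Spindler and others [19, 27], and that of quasireductive superalgebras, due to Elduque and Serganova [6, 26]. The main new steps are Propositions 12 and 17. The first splits off a Heisenberg ideal. The second constructs unitary representations by one argument for all remaining cases.

## 1. Killing structures and positivity

### 1.1 Killing structures

Lie superalgebras $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ are real and finite-dimensional unless stated otherwise. We write $Xs=[X,s]$ for $X\in\mathfrak g_0$ and $s\in\mathfrak g_1$.

Let $(M,g)$ be a connected, time-oriented Lorentzian spin manifold of signature $(-+\dots+)$. Let $S$ be a real spinor bundle, or a sum of copies of one, with Dirac current $\kappa:S\times S\to TM$. The current is symmetric and has two standard properties (see [7]):

- For $s\ne0$ the vector $\kappa(s,s)$ is non-zero, causal and future directed.
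- For a null vector $n$ the semidefinite form $g(n,\kappa(s,s))$ has a kernel of dimension $\frac12\operatorname{rk}S$.

**Definition 1.** A *Killing structure* on $M$ is a Lie superalgebra $\mathfrak g$ with $\mathfrak g_1\subset\Gamma S$, together with a homomorphism from $\mathfrak g_0$ to the Killing vector fields that sends $[s,t]$ to $\kappa(s,t)$.

It is *strict* if this homomorphism is injective, $\mathfrak g_0$ acts on $\mathfrak g_1$ by the spinorial Lie derivative, and $\mathfrak g_1$ is the space of all parallel sections of a $\mathfrak g_0$-invariant connection.

In the non-strict case $\mathfrak g_0$ may contain $R$-symmetries and central charges that act trivially on $M$.

**Definition 2.** A Lie superalgebra is *positive* if there is a linear form $\lambda$ on $\mathfrak g_0$ such that
$$(s,t):=\lambda([s,t])$$
is positive definite on $\mathfrak g_1$. We then call $\lambda$ positive.

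**Lemma 3.** *$\mathfrak g$ is positive if and only if $\sum_i[s_i,s_i]=0$ forces all $s_i$ to vanish. In that case the sums of squares form a closed convex cone $C\subset\mathfrak g_0$. It contains no line and is invariant under inner automorphisms.*

*Proof.* Fix a norm on $\mathfrak g_1$. The convex hull $\Sigma$ of $\{[s,s]:|s|=1\}$ is compact. Both conditions say that $0\notin\Sigma$, and $C=\mathbb R_{\ge0}\Sigma$. ∎

### 1.2 Unitary representations

Let $G$ be the simply connected Lie group with Lie algebra $\mathfrak g_0$. We follow [3, 20].

**Definition 4.** A *unitary representation* of $\mathfrak g$ consists of an even unitary representation $\pi$ of $G$ on a $\mathbb Z_2$-graded Hilbert space $\mathcal H$, and odd symmetric operators $Q_s$ on the smooth vectors $\mathcal H^\infty$. These depend linearly on $s\in\mathfrak g_1$ and satisfy
$$Q_sQ_t+Q_tQ_s=-i\,d\pi([s,t]),\qquad \pi(a)Q_s\pi(a)^{-1}=Q_{\operatorname{Ad}(a)s}\quad(a\in G).$$
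It is *faithful* if no non-zero element of $\mathfrak g$ acts as zero.

**Theorem 5.** *For a Lie superalgebra $\mathfrak g$ with $\mathfrak g_1\ne0$ the following are equivalent.*

1. *$\mathfrak g$ is a Killing structure on some Lorentzian manifold.*
2. *$\mathfrak g$ is positive.*
3. *$\mathfrak g$ has a faithful unitary representation.*

*In this case the Killing structure can be chosen strict, with $S$ an irreducible spinor bundle.*

### 1.3 The models

Positivity depends only on the ideal $[\mathfrak g_1,\mathfrak g_1]\oplus\mathfrak g_1$. We describe this ideal in terms of the *elementary* superalgebras of Table 1.

**Table 1. The elementary superalgebras**

| type | superalgebra | even part |
|---|---|---|
| conformal | $\mathfrak{su}(p,q\vert m)$, $p,q,m\ge1$ | $\mathfrak{su}(p,q)\oplus\mathfrak{su}(m)\oplus\mathbb R$ |
| conformal | $\mathfrak{osp}(m\vert 2n)$, $m,n\ge1$ | $\mathfrak{sp}(2n,\mathbb R)\oplus\mathfrak{so}(m)$ |
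| conformal | $\mathfrak{osp}(2p^*\vert 2m)$, $p\ge2$ | $\mathfrak{so}^*(2p)\oplus\mathfrak{sp}(m)$ |
| conformal | $D(2,1;\alpha)$, $\alpha\in\mathbb R\setminus\{0,-1\}$ | $\mathfrak{sl}_2\mathbb R\oplus\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ |
| conformal | $G(3)$ | $\mathfrak{sl}_2\mathbb R\oplus\mathfrak g_2$, with $\mathfrak g_2$ compact |
| conformal | $F(4)$, two forms | $\mathfrak{sl}_2\mathbb R\oplus\mathfrak{so}(7)$ or $\mathfrak{so}(2,5)\oplus\mathfrak{su}(2)$ |
| compact | $\mathfrak{su}(p\vert m)$, $p,m\ge1$, $p+m\ge3$ | $\mathfrak{su}(p)\oplus\mathfrak{su}(m)\oplus\mathbb R$ |
| compact | $\mathfrak{osp}(2^*\vert 2m)$ | $\mathbb R\oplus\mathfrak{sp}(m)$ |
| queer | $\mathfrak{sq}(n)$, $n\ge3$ | $\mathfrak u(n)$ |
| Takiff | $T\mathfrak k$, $\mathfrak k$ compact simple | $\mathfrak k\oplus\mathbb R$ |

The algebras $\mathfrak{su}(1,1|2)$ and $\mathfrak{su}(2|2)$ are understood to be replaced by their universal central extensions, which have a three-dimensional centre.

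In $\mathfrak{sq}(n)$ the even elements are the Hermitian matrices, acting by $i$ times the commutator. The odd elements are the traceless Hermitian matrices, with the anticommutator as bracket.

In $T\mathfrak k$ the odd part is a copy $\{\psi_X\}$ of the adjoint module, and $[\psi_X,\psi_Y]=\langle X,Y\rangle c$. Here $c$ is central and $\langle\,,\rangle$ is an invariant scalar product.

Each queer or Takiff algebra has an odd derivation $\partial$ with $\partial^2=0$. It kills the even part and identifies the odd part with the simple ideal of the even part. For the other types we put $\partial=0$.

**Definition 6.** A *model* is a superalgebra $\mathfrak u\ltimes\mathfrak{heis}(W)$ built from the following data.

- Elementary superalgebras $\mathfrak e^1,\dots,\mathfrak e^r$, with $r\ge0$.
- A vector space $B$ with linear forms $\ell_1,\dots,\ell_r$. Let $\mathfrak t(B)=S^2B\oplus B$ be the free supertranslation algebra, with $B$ odd and $S^2B$ central. Put
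$$\mathfrak u=(\mathfrak e^1\oplus\dots\oplus\mathfrak e^r)\rtimes\mathfrak t(B),$$
where $b\in B$ acts on $\mathfrak e^j$ by $\ell_j(b)\partial$.
- A $\mathfrak u$-module $W=W_0\oplus W_1$ with an invariant even form $\omega$ that is symplectic on $W_0$ and positive definite on $W_1$. Equivalently, this is a homomorphism $\mathfrak u\to\mathfrak{osp}(m|2n)$.

Here $\mathfrak{heis}(W)=W\oplus\mathbb Rc$ has the bracket $[v,v']=\omega(v,v')c$, and $\mathfrak{heis}(0)=0$.

**Theorem 7.** *Every model is positive. Conversely, let $\mathfrak g$ be positive and generated by $\mathfrak g_1$, with centre $\mathfrak c$. Then $\mathfrak g/\mathfrak c$ is isomorphic to the quotient of a model by its centre.*

**Remark 8.** The central charges are governed by Lemma 3. An even central extension of a positive superalgebra is positive. The quotient by a central subspace is positive exactly when that subspace meets $C$ only in $0$.

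**Example 9.** Supertranslation algebras have $r=0$ and $W=0$. Nahm's anti-de Sitter and conformal algebras are single conformal factors. The maximally supersymmetric plane wave in eleven dimensions has $\mathfrak u=\mathfrak{su}(2|4)$ and $\dim W=(18|16)$. The choice $\mathfrak u=\mathfrak{osp}(m|2)$ with its defining module gives a super-Schrödinger algebra.

## 2. The Heisenberg ideal

In Sections 2 and 3, $\mathfrak g$ is positive and generated by $\mathfrak g_1$. Its centre $\mathfrak c$ is even and equals the kernel of the action of $\mathfrak g_0$ on $\mathfrak g_1$.

### 2.1 The even part

The next lemma is essentially the known structure of Lie algebras with invariant cones [19, 27]. We include a proof.

**Lemma 10.** *There is a decomposition $\mathfrak g_0=\mathfrak q_0\oplus W_0$, where $\mathfrak q_0$ is a reductive subalgebra with a Cartan subalgebra $\mathfrak t\supset\mathfrak c$, such that*
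$$[\mathfrak q_0,W_0]=[\mathfrak t,W_0]=W_0,\qquad [W_0,W_0]\subset\mathfrak c .$$
*The subalgebra $\mathfrak t$ is its own centraliser in $\mathfrak g_0$, and the elements of $W_0$ act nilpotently on $\mathfrak g_1$. Any positive form $\lambda$ can be changed, without changing $\lambda|_{\mathfrak c}$, so that $\lambda(W_0)=0$ and $\mathfrak t$ acts skew-symmetrically on $\mathfrak g_1$.*

*Proof.* The cone $C$ spans $\mathfrak g_0$, so its interior contains a regular element $X$. The linear forms that are non-negative on $C$ and equal to $1$ on $X$ form a compact set that spans $\mathfrak g_0^*$. Hence the inner automorphisms fixing $X$ form a relatively compact group.

It follows that $\operatorname{ad}X$ is semisimple, that its kernel $\mathfrak t$ is an abelian Cartan subalgebra, and that the closure $T$ of $e^{\operatorname{ad}\mathfrak t}$ is a torus. We average $\lambda$ over $T$. Then $\lambda([\mathfrak t,\mathfrak g_0])=0$, so $\mathfrak t$ acts skew-symmetrically on $\mathfrak g_1$.

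If $Y$ lies in an abelian ideal of $\mathfrak g_0$ and $K\in C$, then
$$e^{\tau\operatorname{ad}Y}K=K+\tau[Y,K]\in C\qquad\text{for all }\tau\in\mathbb R.$$
So $[Y,K]=0$, and abelian ideals are central. If the nilradical $\mathfrak n$ had nilpotency class $k\ge3$, the $(k-1)$-st term of its lower central series would be an abelian ideal that is not central. Hence the class is at most two, and $[\mathfrak n,\mathfrak n]$ is central.

Let $\mathfrak r$ be the radical and $\mathfrak s$ a $T$-invariant Levi subalgebra [17]. Put $\mathfrak q_0=\mathfrak s\oplus(\mathfrak r\cap\mathfrak t)$ and $W_0=[\mathfrak t,\mathfrak r]\subset\mathfrak n$. We have $[\mathfrak r\cap\mathfrak t,\mathfrak s]\subset\mathfrak r\cap\mathfrak s=0$, so $\mathfrak q_0$ is reductive and acts semisimply. A $\mathfrak q_0$-invariant complement of $\mathfrak r\cap\mathfrak t$ in $\mathfrak r$ has no zero weight, so it equals $W_0$.

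Finally, $[\mathfrak g_0,\mathfrak r]$ acts nilpotently on every finite-dimensional module. This applies to $W_0$ and to $[W_0,W_0]$. The latter is central, so it lies in $\mathfrak t$ and also acts skew-symmetrically on $\mathfrak g_1$. Hence it lies in $\mathfrak c$. ∎

### 2.2 The odd part

Fix $\lambda$ as in Lemma 10 and an orthonormal basis $s_i$ of $\mathfrak g_1$. Put
$$W_1=[W_0,\mathfrak g_1],\qquad W=W_0\oplus W_1,\qquad \omega(v,v')=\lambda([v,v']),\qquad H=\sum_i[s_i,s_i].$$
The element $H$ commutes with $\mathfrak t$, so it lies in $\mathfrak t$. Let $\mathfrak a\subset\mathfrak q_0$ be the ideal that acts trivially on $W_0$.

**Lemma 11.**

1. *$[W_0,W_1]=0$.*
2. *$H$ acts invertibly on $W_0$, and $\omega$ is non-degenerate on $W_0$.*
3. *$[W_1,\mathfrak g_1]\subset\mathfrak a\oplus W_0$ and $[W_1,W_1]\subset\mathfrak c$.*

*Proof.* For $w\in W_0$ we have $(\operatorname{ad}w)^3=0$ on $\mathfrak g_0$. Hence
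$$|e^{\tau w}s|^2=\lambda\big(e^{\tau\operatorname{ad}w}[s,s]\big)$$
has degree at most two in $\tau$. Since $e^{\tau w}s$ is a polynomial, it has degree at most one. So $w^2=0$ on $\mathfrak g_1$. The elements of $W_0$ therefore anticommute on $\mathfrak g_1$. They also commute, because $[W_0,W_0]\subset\mathfrak c$. This proves (1) and gives
$$[w,[w',[s,t]]]=[ws,w't]+[w's,wt]. \tag{2.1}$$

In particular $\omega(w,[w,H])=2\sum_i|ws_i|^2$. This is positive for $w\neq0$, since $W_0\cap\mathfrak c=0$. Statement (2) follows.

For $t\in W_1$ the right side of (2.1) vanishes. By (2), the $\mathfrak q_0$-component of $[s,t]$ then commutes with $W_0$. Moreover $[ws,t]=[w,[s,t]]\in[W_0,W_0]$. This proves (3). ∎

Let $\mathfrak q_1$ be the orthogonal complement of $W_1$ in $\mathfrak g_1$.

**Proposition 12.** *The space $W\oplus\mathfrak c$ is an ideal, and $[W,W]\subset\mathfrak c$. The space $\mathfrak q=\mathfrak q_0\oplus\mathfrak q_1$ is a subalgebra, with $\mathfrak q_0=[\mathfrak q_1,\mathfrak q_1]+\mathfrak c$. Its action on $W\cong(W\oplus\mathfrak c)/\mathfrak c$ preserves $\omega$.*

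*Proof.* The main point is that $[W_1,\mathfrak g_1]\subset W_0\oplus\mathfrak c$. For $w\in W_0$ and $s,u\in\mathfrak g_1$, let $b_w(s,u)\in\mathfrak a/\mathfrak c$ be the class of the $\mathfrak q_0$-component of $[ws,u]$. We must show that $b=0$.

Since $[ws,u]+[s,wu]=[w,[s,u]]\in W_0\oplus\mathfrak c$, the map $b_w$ is skew-symmetric. The Jacobi identity for $ws,u,v$ gives
$$b_w(s,u)v\equiv-b_w(s,v)u \pmod{W_1}.$$
Thus $b_w(s,u)v$ is totally skew-symmetric in $s,u,v$ modulo $W_1$.

Choose an ideal of $\mathfrak q_0$ complementary to $\mathfrak a$, and let $H'\in\mathfrak t$ be the component of $H$ in it. Then $H'$ commutes with $\mathfrak a$ and is invertible on $W_0$.

Now complexify. Let $w,s,u,v$ be eigenvectors of $H'$ with eigenvalues $\beta\ne0$ and $\nu_s,\nu_u,\nu_v$. If $b_w(s,u)v\notin W_1$, then $b_w(s,u)$, $b_w(s,v)$ and $b_w(u,v)$ are all non-zero. All three commute with $H'$, so
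$$\beta+\nu_s+\nu_u=\beta+\nu_s+\nu_v=\beta+\nu_u+\nu_v=0 .$$
Hence $\nu_v=-\beta/2$.

For fixed $w$, the elements $b_w(s,u)$ span an ideal $\mathfrak j$ of the reductive algebra $(\mathfrak a/\mathfrak c)_{\mathbb C}$. We have shown that on $(\mathfrak g_1/W_1)_{\mathbb C}$ it annihilates every eigenspace of $H'$ except the one with eigenvalue $-\beta/2$.

Let $Y\in\mathfrak t_{\mathbb C}$ represent an element of $\mathfrak j$. The weights of $\mathfrak t$ on $\mathfrak g_1/W_1$ are imaginary, so they occur in pairs $\pm\nu$. If $\nu(Y)\ne0$, then both $\nu(H')$ and $-\nu(H')$ equal $-\beta/2$, which is impossible. So $Y$ acts trivially on $\mathfrak g_1/W_1$.

The element $Y$ also acts trivially on $W_0$. It therefore acts trivially on $W_1$, which is a quotient of $W_0\otimes(\mathfrak g_1/W_1)$. Since $Y$ is semisimple, it lies in $\mathfrak c_{\mathbb C}$. A non-zero ideal of a reductive algebra meets every Cartan subalgebra, so $\mathfrak j=0$. Hence $b=0$ and $W\oplus\mathfrak c$ is an ideal.

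For $X\in\mathfrak q_0$, $s\in\mathfrak g_1$ and $t\in W_1$ we now get
$$(Xs,t)+(s,Xt)=\lambda([X,[s,t]])\in\lambda(W_0)=0.$$
So $\mathfrak q_1$ is $\mathfrak q_0$-invariant. For $s,s'\in\mathfrak q_1$ and $w\in W_0$ we have
$$\lambda([w,[s,s']])=(ws,s')+(s,ws')=0.$$
By Lemma 11(2), the $W_0$-component of $[s,s']$ vanishes. Thus $\mathfrak q$ is a subalgebra, and $\mathfrak q_0=[\mathfrak q_1,\mathfrak q_1]+\mathfrak c$ because $\mathfrak g_1$ generates $\mathfrak g$. The form $\omega$ is invariant because $[W,W]$ is central. ∎

## 3. The reductive part

### 3.1 Minimal ideals

Let $\mathfrak k\subset\mathfrak q_0$ be the sum of the centre and a maximal compact subalgebra of the semisimple part. It acts on $\mathfrak q$ through a relatively compact group. Averaging $\lambda|_{\mathfrak q_0}$ gives a $\mathfrak k$-invariant positive form $\mu$ on $\mathfrak q_0$ with $\mu|_{\mathfrak c}=\lambda|_{\mathfrak c}$.

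**Lemma 13.** *The form $\mu$ is non-zero on every non-compact simple ideal $\mathfrak s$ of $\mathfrak q_0$. In particular, $\mathfrak s$ is of Hermitian type.*

*Proof.* Otherwise $\mathfrak s$ preserves the scalar product $\mu([s,t])$, so it acts trivially on $\mathfrak q_1$. It is then central, which is absurd. A non-compact simple Lie algebra with a non-zero linear form invariant under a maximal compact subalgebra is Hermitian. ∎

We use the following theorem.

**Theorem 14** (Serganova [26, Theorem 6.9]; see also [6]). *Consider a complex Lie superalgebra whose even part is reductive and acts semisimply. Let $\mathfrak q'$ be its quotient by the centre, and let $\mathfrak i$ be the sum of the minimal ideals of $\mathfrak q'$. Then $\mathfrak i$ is a direct sum of ideals, each of which is*

- *simple with reductive even part, or*
- *of the form $\mathfrak l\otimes\Lambda[\theta]$ with $\mathfrak l$ a simple Lie algebra, or*
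- *odd and abelian.*

*The odd part of $\mathfrak q'/\mathfrak i$ is abelian.*

**Proposition 15.** *There is a superalgebra $\mathfrak u$ as in Definition 6 and a homomorphism $\mathfrak u\to\mathfrak q$ that is bijective on the odd parts.*

*Proof.* We apply Theorem 14 to $\mathfrak q_{\mathbb C}$. Its centre is even by positivity. Since $\mathfrak q'$ is generated by its odd part, $\mathfrak q'_0$ lies in $\mathfrak i$.

Let $\mathfrak m^1,\dots,\mathfrak m^r$ be the non-abelian summands of $\mathfrak i$. None of them is purely even, for it would then commute with $\mathfrak q_1$. The roots of $\mathfrak t$ are imaginary, so complex conjugation preserves each simple ideal of $(\mathfrak q_0)_{\mathbb C}$. It therefore preserves each $\mathfrak m^j$, and we pass to these real forms. Their odd parts $A^j$ are subspaces of $\mathfrak q_1$, and $[\mathfrak m^j_0,\mathfrak q_1]=A^j$. Hence
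$$\mathfrak q_1=A^1\oplus\dots\oplus A^r\oplus B,$$
where $B$ is the space of $\mathfrak q_0$-invariants.

By Kac's classification [14], each $\mathfrak m^j$ is basic classical, periplectic, queer or of the form $\mathfrak l\otimes\Lambda[\theta]$. The periplectic algebras are excluded, because their odd weights are not symmetric under $\nu\mapsto-\nu$.

In the last two cases $A^j$ is the adjoint module of a simple Lie algebra. If that algebra is not compact, it contains a non-zero element $h$ that is diagonalisable over $\mathbb R$. Let $s\in A^j$ be an eigenvector for its largest eigenvalue. Then $[s,s]=0$, since twice this eigenvalue does not occur in $\mathfrak q_0$. This contradicts positivity. So $\mathfrak m^j$ is $\mathfrak{sq}(n)$ or a Takiff algebra of Table 1, modulo the centre.

Now let $\mathfrak m^j$ be basic. Every simple ideal of $\mathfrak m^j_0$ acts non-trivially on every irreducible summand of $A^j$. Suppose two of these ideals are non-compact. Choose non-zero real-diagonalisable elements $h_1,h_2$ in them, and a common eigenvector $s\in A^j$ with two positive eigenvalues. No non-zero element of $\mathfrak q_0$ has non-zero weight for both $h_1$ and $h_2$. So $[s,s]=0$, which is again impossible.

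Thus $\mathfrak m^j_0$ has a compactly embedded Cartan subalgebra and at most one non-compact simple ideal, and by Lemma 13 such an ideal is Hermitian. We compare this with the real forms listed in [21, 25].

- *Type $\mathfrak{sl}$.* The forms over $\mathbb R$ and $\mathbb H$, and those with a complex even part, are excluded. The one exception is the projective form over $\mathbb H$ of size $(1|1)$, which is $\mathfrak{psu}(2|2)$. The unitary forms with at least one definite block remain.
- *Type $\mathfrak{osp}$.* The even part is $\mathfrak{so}(p,q)\oplus\mathfrak{sp}(2n,\mathbb R)$ or $\mathfrak{so}^*(2p)\oplus\mathfrak{sp}(m,m')$. The conditions force $pq=0$ in the first case and $mm'=0$ in the second.
- *Exceptional types.* The remaining forms are those of Table 1. The form of $F(4)$ with even part $\mathfrak{su}(2)\oplus\mathfrak{so}(1,6)$ is excluded by Lemma 13.

It remains to recover the brackets in $\mathfrak q$. For $i\ne j$ the space $[A^i,A^j]$ is central, and it vanishes by equivariance.

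The subalgebra generated by $A^j$ is a central extension of $\mathfrak m^j$, given by invariant symmetric forms on $A^j$. The elementary algebra $\mathfrak e^j$ is the largest such extension. Its centre has dimension three for the forms of $\mathfrak{psl}(2|2)$. It has dimension one for the other forms of $\mathfrak{psl}(n|n)$ and for the queer and Takiff algebras, and dimension zero otherwise.

For $b\in B$ the map $[b,\cdot]:A^j\to\mathfrak q_0$ is equivariant. It vanishes in the basic case, where the two modules have no common summand. In the other cases it is a multiple $\ell_j(b)\partial$. Since $\partial^2=0$, the space $[B,B]$ acts trivially on $\mathfrak q_1$ and is central. These are the relations of $\mathfrak u$. ∎

### 3.2 The classification

*Proof* [Theorem 7]. Let $\mathfrak g$ be positive and generated by $\mathfrak g_1$. Propositions 12 and 15 give a model and a surjection
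$$\mathfrak u\ltimes\mathfrak{heis}(W)\longrightarrow\mathfrak g/\mathfrak c$$
that is bijective on the odd parts. This model is generated by its odd part. The kernel consists of the even elements that act trivially on the odd part, so it is the centre.

For the converse we first treat the elementary algebras. Let $\mathfrak e$ be conformal, with non-compact ideal $\mathfrak s$. As a symplectic $\mathfrak s$-module, the odd part is a sum of copies of one of
$$\mathbb C^{p,q},\qquad\mathbb R^{2n},\qquad\mathbb H^p,\qquad\text{the spin module }\mathbb H^4\text{ of }\mathfrak{so}(2,5)\subset\mathfrak{so}^*(8).$$
The $\mathfrak s$-component of $[s,s]$ is a non-zero multiple of the moment map. On each of these modules, the centre of the maximal compact subalgebra has a definite Hamiltonian. So $\mathfrak e$ is positive.

The same argument with $\mathfrak{so}^*(2)$ treats $\mathfrak{osp}(2^*|2m)$. For $\mathfrak{su}(p|m)$ we take the trace of one diagonal block, for $\mathfrak{sq}(n)$ the trace, and for $T\mathfrak k$ the coefficient of $c$.

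Add these forms to a form on $S^2B$ given by a scalar product on $B$. The mixed brackets $[B,A^j]$ lie in the simple ideals of the queer and Takiff factors, where the sum vanishes. So $\mathfrak u$ is positive. Finally, extend the form by $0$ on $W_0$ and by $1$ on the central element of $\mathfrak{heis}(W)$. Since $[\mathfrak u_1,W_1]\subset W_0$, the extension is positive. ∎

## 4. Unitary representations

### 4.1 The reductive case

Define an antilinear anti-involution of the complexified enveloping algebra by $X^*=-X$ for real even $X$ and $s^*=-is$ for real odd $s$. On a module with an invariant scalar product, the operators $Q_s=e^{-i\pi/4}s$ are symmetric and satisfy the first relation of Definition 4. The following lemma takes care of the domains.

**Lemma 16.** *Let $\pi$ be an even unitary representation of $G$, and let $\mathcal D\subset\mathcal H^\infty$ be dense in the Fréchet topology. Suppose $d\pi$ extends to an action of $\mathfrak g$ on $\mathcal D$ for which the scalar product is invariant. Then this action extends to a unitary representation of $\mathfrak g$.*

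*Proof.* We have $\|Q_sv\|^2\le\frac12\|v\|\,\|d\pi([s,s])v\|$. Together with $[d\pi(X),Q_s]=Q_{Xs}$, this shows that $Q_s$ is continuous in the Fréchet topology. So it extends to $\mathcal H^\infty$, and the relations persist. For smooth $v$ the curve
$$\tau\mapsto\pi(e^{-\tau X})\,Q_{\exp(\tau\operatorname{ad}X)s}\,\pi(e^{\tau X})v$$
has derivative zero. This gives equivariance. ∎

Let $\mathfrak q,\mathfrak k,\mu$ be as in Section 3. By Lemma 13 we have
$$(\mathfrak q_0)_{\mathbb C}=\mathfrak p^-\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p^+ ,$$
where the abelian subalgebras $\mathfrak p^\pm$ can be labelled so that $i\mu([y^*,y])>0$ for $0\ne y\in\mathfrak p^-$.

For a finite-dimensional irreducible unitary $\mathfrak k$-module $E$ and $t>0$, put
$$N_t(E)=U((\mathfrak q_0)_{\mathbb C})\otimes_{U(\mathfrak k_{\mathbb C}\oplus\mathfrak p^+)}(E\otimes\mathbb C_{it\mu}),$$
where $\mathfrak p^+$ acts as zero on the second factor. We use Harish-Chandra's construction of the holomorphic discrete series [12] in the following form. *For fixed $E$ and large $t$, the module $N_t(E)$ is irreducible. It is the space of $\mathfrak k$-finite vectors of a unitary representation of the simply connected group.* If $\mathfrak p^\pm=0$, this is trivial.

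**Proposition 17.** *For large $t$ there is a unitary representation of $\mathfrak q$ in which $\mathfrak c$ acts by $it\lambda$ and no non-zero odd element acts as zero.*

*Proof.* Let $L_t=N_t(\mathbb C)$, with unit generating vector $v_t$. Consider the induced module
$$I=U(\mathfrak q_{\mathbb C})\otimes_{U((\mathfrak q_0)_{\mathbb C})}L_t .$$
We omit the complexification from the notation.

*Step 1: an invariant form.* Let $\sigma:\Lambda\mathfrak q_1\to U(\mathfrak q)$ be the antisymmetrisation map. By the Poincaré–Birkhoff–Witt theorem,
$$U(\mathfrak q)=\bigoplus_k\sigma(\Lambda^k\mathfrak q_1)\,U(\mathfrak q_0).$$
Since $\sigma$ is $\mathfrak q_0$-equivariant, each summand is a $U(\mathfrak q_0)$-bimodule and is stable under $*$. Let $\tau$ be the projection to the summand $U(\mathfrak q_0)$. Then
$$\langle u\otimes v,\,u'\otimes v'\rangle=\langle v,\tau(u^*u')v'\rangle \tag{4.1}$$
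is a well-defined invariant Hermitian form on $I$. We show that it is positive definite for large $t$.

*Step 2: vectors of bounded degree.* Fix $m$. Let $I^m$ be the span of the vectors
$$t^{-(k+l)/2}\,\sigma(s_{a_1}\wedge\dots\wedge s_{a_k})\,y_{i_1}\cdots y_{i_l}\,v_t,\qquad l\le m,$$
formed from fixed bases of $\mathfrak q_1$ and $\mathfrak p^-$.

Rescale $\mathfrak q_1$ and $\mathfrak p^\pm$ by $t^{-1/2}$ and $\mathfrak k$ by $t^{-1}$. Then $\mathfrak k$ acts on $v_t$ by $i\mu$, and the structure constants are polynomials in $t^{-1/2}$. As $t\to\infty$, only the $\mathfrak k$-components of $[\mathfrak q_1,\mathfrak q_1]$ and $[\mathfrak p^+,\mathfrak p^-]$ survive. The Gram matrix of the above vectors depends polynomially on the structure constants. It therefore converges to the Gram matrix for the contracted algebra.

For the contracted algebra, $I$ is the tensor product of a Fock space with the Clifford algebra defined by $Q_s^2=\frac12\mu([s,s])$. On the Clifford algebra, $\tau$ is the normalised trace. So the limit matrix is positive definite. Hence (4.1) is positive definite on $I^m$ for large $t$.

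*Step 3: all vectors.* As a $\mathfrak q_0$-module,
$$I\cong\Lambda\mathfrak q_1\otimes L_t\cong U(\mathfrak q_0)\otimes_{U(\mathfrak k\oplus\mathfrak p^+)}(\Lambda\mathfrak q_1\otimes\mathbb C_{it\mu}).$$
So $I$ has a finite filtration with quotients $N_t(E_1),\dots,N_t(E_d)$, where the $E_i$ are the $\mathfrak k$-constituents of $\Lambda\mathfrak q_1$. For large $t$ all these modules are irreducible and unitary.

Let $Z$ be the element of $i\,\mathfrak k\cap[\mathfrak q_0,\mathfrak q_0]_{\mathbb C}$ that centralises $\mathfrak k$ and acts as $1$ on $\mathfrak p^-$. Its eigenspaces in $I$ are finite-dimensional and mutually orthogonal. The eigenvalues that belong to the generating subspaces $E_i\otimes\mathbb C_{it\mu}$ differ from that of $v_t$ by constants. The corresponding eigenspaces therefore lie in $I^m$ for some $m$ independent of $t$. Take $t$ so large that Step 2 applies to this $m$.

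The bottom term $N$ of the filtration is irreducible and unitary, and (4.1) is positive on its generating subspace. An invariant form on $N$ is unique up to scale, so (4.1) is positive definite on $N$. Arguing in each eigenspace of $Z$, we get $I=N\oplus N^\perp$. The module $N^\perp\cong I/N$ has a shorter filtration of the same kind. By induction, $I$ is an orthogonal sum of the modules $N_t(E_i)$, and (4.1) is positive definite.

The $\mathfrak k$-finite vectors are dense in the smooth vectors, so Lemma 16 applies. The centre acts by $it\mu|_{\mathfrak c}=it\lambda|_{\mathfrak c}$, and $s\otimes v_t\ne0$ for $0\neq s\in\mathfrak q_1$. ∎

### 4.2 The general case

*Proof* [Theorem 5, equivalence of (2) and (3)]. In a unitary representation, $\sum[s_i,s_i]=0$ gives $\sum Q_{s_i}^2=0$, so all $Q_{s_i}$ vanish. By Lemma 3, (3) implies (2). This implication is already in [20].

Now let $\mathfrak g$ be positive, and assume first that it is generated by $\mathfrak g_1$. Let $\mathcal F$ be the standard oscillator representation of $\mathfrak{osp}(W)\ltimes\mathfrak{heis}(W)$ with central charge $it$. Its Hilbert space is $L^2(\mathbb R^n)$ tensored with a Clifford module of $W_1$, and $\mathfrak{osp}(W)$ acts by quadratic expressions in the generators. It is unitary because $\omega$ is positive on $W_1$.

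On the graded tensor product $I\otimes\mathcal F$, let $W$ act on the second factor. Let $\mathfrak q$ act on both factors, on the second one through $\mathfrak q\to\mathfrak{osp}(W)$. This is the familiar device of factoring out free fields [10].

Then $\mathfrak c$ acts by $it\lambda$, which agrees with the relations among the elements of $W$. The $\mathfrak c$-components of $[\mathfrak q,W]$ lie in $\ker\lambda$, because $\mathfrak q_1\perp W_1$, so they act as zero. By Proposition 12 we obtain a representation of $\mathfrak g$.

Its even part integrates to $G$, since $\mathfrak g_0/(\mathfrak c\cap\ker\lambda)$ is a central quotient of $\mathfrak q_0\ltimes\mathfrak{heis}(W_0)$. A dense invariant space of smooth vectors is dense in the Fréchet topology [22]. So Lemma 16 gives a unitary representation.

No non-zero odd element acts as zero. The kernel is therefore an even ideal, and so it lies in $\mathfrak c$. Positive forms make up an open set, so finitely many of them separate the points of $\mathfrak c$. The sum of the corresponding representations is faithful.

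For general $\mathfrak g$ we induce, as in [3]. The ideal $[\mathfrak g_1,\mathfrak g_1]$ belongs to a closed, simply connected normal subgroup $G'\subset G$. Take a faithful unitary representation $(\pi',Q')$ of $[\mathfrak g_1,\mathfrak g_1]\oplus\mathfrak g_1$, and let $\pi$ be induced from $\pi'$. On the smooth functions with $f(aa')=\pi'(a')^{-1}f(a)$ and compact support modulo $G'$, put
$$(Q_sf)(a)=Q'_{\operatorname{Ad}(a^{-1})s}f(a).$$
By [22] and Lemma 16, this extends to a unitary representation of $\mathfrak g$. It is faithful on $[\mathfrak g_1,\mathfrak g_1]\oplus\mathfrak g_1$. Adding the regular representation of $G/G'$, with all $Q_s=0$, makes it faithful on $\mathfrak g$. ∎

## 5. Killing structures on Lorentzian manifolds

### 5.1 Realisation

*Proof* [Theorem 5, equivalence of (1) and (2)]. Let $\mathfrak g$ be a Killing structure. Choose finitely many points $x_i$ such that no non-zero element of $\mathfrak g_1$ vanishes at all of them, and future timelike vectors $T_i$ at $x_i$. Then $\lambda(X)=-\sum_i g(X(x_i),T_i)$ is positive.

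Conversely, let $\mathfrak g$ be positive. Lemma 21 in the appendix provides a Lorentzian scalar product on $V=\mathfrak g_0\oplus\mathbb R^l$, with $l\ge2$. It also provides an injection $\iota$ of $\mathfrak g_1$ into the spinor module of $V$ such that $\kappa(\iota s,\iota t)=[s,t]$. We spread these data over the group, in the manner of [24].

Give $M=G\times\mathbb R^l$ the right-invariant metric defined by $V$, and trivialise $TM$ and $S$ by right translation. The left-invariant field of $X\in\mathfrak g_0$ is Killing and has components $\operatorname{Ad}(a)X$ at $a\in G$. For $s\in\mathfrak g_1$ put
$$\varepsilon_s(a,x)=\iota(\operatorname{Ad}(a)s).$$
Then $\kappa(\varepsilon_s,\varepsilon_t)$ is the field of $[s,t]$. The Killing fields in $\mathfrak g_0$ preserve the frame, so their Lie derivative acts on components. This gives $\mathcal L_X\varepsilon_s=\varepsilon_{Xs}$.

The fields $\varepsilon_s$ trivialise an invariant subbundle of $S$. On it we take the flat connection for which they are parallel. On a constant complement we take $d+x^1dx^2$, which has no parallel section. The resulting connection is $\mathfrak g_0$-invariant, and its parallel sections are exactly the $\varepsilon_s$. ∎

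### 5.2 Consequences for the geometry

In this subsection $\mathfrak g$ is a Killing structure on $M$ that is generated by $\mathfrak g_1$. No field equation is assumed.

**Corollary 18.** *At least one of the following holds.*

1. *$M$ carries a non-zero causal Killing field that is a sum of Dirac currents and commutes with $\mathfrak g_0$.*
2. *$\mathfrak g$ is a central quotient of a direct sum of conformal algebras from Table 1.*

*Proof.* If $0\ne w\in W_0$, then by (2.1) the element $[w,[w,H]]=2\sum_i[ws_i,ws_i]$ is a central sum of squares.

Otherwise $\mathfrak g=\mathfrak q$. For $0\ne b\in B$ the square $[b,b]$ is central. If $\mathfrak e^j$ is not conformal, then $A^j$ has a $\mathfrak g_0$-invariant scalar product, and the sum of the squares of an orthonormal basis commutes with $\mathfrak g_0$. If none of these cases occurs, (2) holds. ∎

**Corollary 19.** *Suppose that $\mathfrak g_0$ acts by complete vector fields and that $M$ has no closed timelike curve. Then either $\mathfrak g_0$ is reductive, or $[W_0,W_0]$ acts by the multiples of a single null Killing field.*

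*Proof.* Suppose $c=\sum_{j=1}^k[w_j,w_j']$ is future timelike at a point $x$. Choose $a>0$ such that all $ac\pm w_j$ and $ac\pm w_j'$ are future timelike at $x$.

Let $\gamma$ be the path of isometries for which $\gamma^{-1}\dot\gamma$ runs through
$$ac+w_j,\qquad ac+w'_j,\qquad ac-w_j,\qquad ac-w'_j\qquad(j=1,\dots,k),$$
each for time $R$. The curve $\gamma\cdot x$ is timelike. After exchanging $w_j$ and $w_j'$ if necessary, $\gamma$ ends at $\exp((4kaR-R^2)c)$. For $R=4ka$ the curve is closed. Hence no element of $[W_0,W_0]$ is timelike anywhere.

The causal fields $[w,[w,H]]$ span $[W_0,W_0]$. Indeed, the map $(w,w')\mapsto[w,[w',H]]$ is symmetric and $H$ is invertible on $W_0$. Their sums are nowhere timelike, so they are null and pointwise proportional. Pointwise proportional Killing fields on a connected manifold are linearly dependent. ∎

The last corollary refines the homogeneity theorem of [7] and uses its idea.

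**Corollary 20.** *Suppose that $\dim M\ge3$, that non-zero elements of $\mathfrak g_1$ have no zeros, and that $\dim\mathfrak g_1>\frac12\operatorname{rk}S$. In case (2) of Corollary 18, $M$ is locally homogeneous under the even part of a single conformal factor.*

*Proof.* Fix $x\in M$. For every null vector $n$ at $x$, the form $g(n,\kappa(s,s))$ is degenerate on $\mathfrak g_1$. It is block diagonal with respect to the $A^j$. The null cone is irreducible, so the determinant of one block vanishes on all of it.

Hence every future null vector at $x$ is the current of an element of this $A^j$, and $[A^j,A^j]$ spans $T_xM$. In particular $\mathfrak g_0$ is transitive at every point. Since $[A^j,A^j]$ is an ideal, the same $j$ works at all points. ∎

## 6. Further remarks

- *Field strengths and twistor spinors.* The proof of positivity in Section 5.1 uses neither a spinor equation nor the Killing property. So Theorem 7 covers the Lorentzian supergravity Killing superalgebras and the twistor superalgebras whose odd bracket projects to the Dirac current. It covers the real Lorentzian structures of [15] with this bracket after dividing by the ideal called the center there. Each of these superalgebras has a faithful unitary representation.

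- *Superalgebras that are not positive.* For an arbitrary $\mathfrak g$, Theorem 5 identifies the common kernel of all unitary representations. It is the smallest ideal with positive quotient. For nilpotent supergroups this reduction is due to Salmasian [23].

- *What is not determined.* The manifolds of Section 5.1 have large dimension and need not solve a field equation. We do not decide which models occur in a given dimension or in a given supergravity theory. Nor do we enumerate the homomorphisms $\mathfrak u\to\mathfrak{osp}(m|2n)$, which is a question of finite-dimensional representation theory.

## Appendix A. Spin geometry

Let $n\equiv3\pmod 8$, and let $e_0,\dots,e_{n-1}$ be an orthonormal basis of $\mathbb R^{1,n-1}$. The real spinor module $S_n$ has a scalar product for which $\gamma_0$ is skew-symmetric and the other $\gamma_a$ are symmetric. With a suitable sign, the operators $\Gamma_a=\pm\gamma_0\gamma_a$ give
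$$\kappa(s,t)=(s,t)\,e_0+\sum_{a\ge1}(s,\Gamma_at)\,e_a .$$
They are symmetric anticommuting involutions. In particular $\operatorname{tr}\Gamma_a=0$ and $\operatorname{tr}\Gamma_a\Gamma_b=\delta_{ab}\dim S_n$.

**Lemma 21.** *Let $\mathfrak g$ be positive with $\mathfrak g_1\neq0$. For some $l\ge2$ there is a Lorentzian scalar product on $\mathfrak g_0\oplus\mathbb R^l$, and an injection $\iota$ of $\mathfrak g_1$ into its spinor module, such that $\kappa(\iota s,\iota t)=[s,t]$.*

*Proof.* Choose $e_0$ with $\lambda(e_0)=1$ and a basis $e_a$ of $\ker\lambda$. Then
$$[s,t]=(s,t)\,e_0+\sum_a(s,P_at)\,e_a$$
with symmetric operators $P_a$. Rescale the $e_a$ so that $\sum\|P_a\|\le1$. Add further basis vectors with $P_a=0$ until the dimension $n$ is congruent to $3$ modulo $8$, and declare the basis orthonormal.

The operator
$$\rho=\frac1{\dim S_n}\Big(1+\sum_aP_a\otimes\Gamma_a\Big)$$
on $\mathfrak g_1\otimes S_n$ is positive semidefinite. Following Choi [5], write $\rho=\sum_{\alpha=1}^rv_\alpha v_\alpha^T$ and regard each $v_\alpha$ as a map $\mathfrak g_1\to S_n$. Taking partial traces over $S_n$ gives
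$$\sum_\alpha v_\alpha^Tv_\alpha=1,\qquad\sum_\alpha v_\alpha^T\Gamma_av_\alpha=P_a .$$
So $(v_1,\dots,v_r)$ embeds $\mathfrak g_1$ in $S_n^{\oplus r}$ with the required current.

Now let $\Delta=\Delta^+\oplus\Delta^-$ be the real spinor module of $\mathbb R^8$, with chirality operator $\chi$. Then $S_{n+8}=S_n\otimes\Delta$, with gamma matrices $\gamma_\mu\otimes\chi$ and $1\otimes\gamma_b$. The old operators $\Gamma_a$ act as $\Gamma_a\otimes1$, and the eight new ones exchange $\Delta^+$ and $\Delta^-$. Thus $S_n\otimes\Delta^+$ is a sum of eight copies of $S_n$ whose current has no component in the new directions. Repeating this step embeds $S_n^{\oplus r}$ in a single spinor module without changing the current. ∎
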